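\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Comment}[Theorem]{Comment}
\newtheorem{Question}{Question}
\renewcommand{\theenumi}{\roman{enumi}}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Flip}{\operatorname{Flip}}
\newcommand{\Rep}{\mathrm{Rep}(U_q(\g))}
\newcommand{\Cryst}{\mathrm{Cryst}(\g)}

\begin{document}

\title[The crystal commutor and the unitarized $R$-matrix]{A short proof that the crystal commutor is the limit of Drinfeld's unitarized $R$-matrix}
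\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of two theorems of Kamnitzer and Tingley: the crystal commutor is, up to signs, the crystal limit of Drinfeld's commutor, and it acts on highest weight elements by Kashiwara's involution. There are two steps. We first compute Drinfeld's commutor exactly on the coinvariants of a tensor product. We then show that the category of crystals has at most one coboundary structure. Both steps work for every symmetrizable Kac--Moody algebra, so we also recover Savage's theorem that the commutor defined by Kashiwara's involution is a coboundary structure in that generality.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a symmetrizable Kac--Moody algebra. The braiding on representations of $U_q(\g)$ does not preserve crystal lattices, and crystals do not form a braided category. They form a coboundary category instead, and there are three constructions to compare:

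$\bullet$ Drinfeld's commutor $\sigma^D$ on representations, obtained by unitarizing the $R$-matrix \cite{D}.

$\bullet$ The commutor $\sigma^{HK}$ of Henriques and Kamnitzer on crystals, defined in finite type using the Sch\"utzenberger involution \cite{HK}.

$\bullet$ The commutor $\sigma^{KT}$ of Kamnitzer and Tingley on crystals, defined in all types using Kashiwara's involution $*$ \cite{KT1}.

\noindent The definitions are recalled in Section \ref{background}. The first two main theorems of Tingley's thesis \cite[Sections 3.1.3 and 3.2.2]{T}, which are joint with Kamnitzer \cite{KT2,KT1}, say that these constructions agree. We state them together.

\begin{Theorem}[Kamnitzer--Tingley] \label{main}
Let $\g$ be of finite type, and let $(\LL,B)$ and $(\MM,C)$ be crystal bases of finite dimensional representations $V$ and $W$ of $U_q(\g)$.
\begin{enumerate}
\item $\sigma^D_{V,W}(\LL\otimes\MM)=\MM\otimes\LL$.
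\item For $b\in B$ and $c\in C$, the reduction of $\sigma^D_{V,W}$ modulo $q^{-1}$ sends $b\otimes c$ to
\[ (-1)^{\hgt(\lambda+\mu-\nu)}\,\sigma^{HK}_{B,C}(b\otimes c), \]
where $\lambda,\mu,\nu$ are the highest weights of the components containing $b$, $c$, $b\otimes c$.
\item $\sigma^{HK}=\sigma^{KT}$. That is, $\sigma^{HK}(b_\lambda\otimes c)=b_\mu\otimes *c$ for every highest weight element $b_\lambda\otimes c$ of $B_\lambda\otimes B_\mu$.
\end{enumerate}
\end{Theorem}

The existing proof of (i) and (ii) goes through the quantum Weyl group, the formula of Kirillov--Reshetikhin \cite{KR} and Levendorskii--Soibelman \cite{LS} for the $R$-matrix in terms of $T_{w_0}$, and a lift of the Sch\"utzenberger involution to representations. The existing proof of (iii) is a separate argument, which uses string data and Kamnitzer's results on Mirkovi\'c--Vilonen polytopes \cite{Kam}.

We use none of these. Our inputs are the existence and triangular form of the $R$-matrix, and Kashiwara's foundational theorems on crystal bases. The Weyl group enters only in the definition of $\sigma^{HK}$.

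\subsection{The crystal limit of Drinfeld's commutor}

A morphism of representations is determined by its effect on the quotient by the images of the $F_i$. Write $[x]$ for the class of $x$ in this quotient. In Proposition \ref{formula} we show, by adding three exponents of $q$, that
\[ \sigma^D[v_\lambda\otimes u v_\mu]=(-1)^{\hgt\beta}\,[v_\mu\otimes (*u)v_\lambda] \]
for every $u\in U_q^-(\g)$ of weight $-\beta$. Taking $u$ in the crystal lattice gives the following.

\begin{Theorem} \label{limit}
Let $\g$ be any symmetrizable Kac--Moody algebra. Then parts (i) and (ii) of Theorem \ref{main} hold for all $V,W\in\Rep$, with $\sigma^{KT}$ in place of $\sigma^{HK}$.
\end{Theorem}

In particular $\sigma^{KT}$ inherits the coboundary axioms from $\sigma^D$. That $\sigma^{KT}$ satisfies them in all types was conjectured in \cite{T}, and proved by Savage \cite[Theorem 6.4]{S} using quiver varieties and folding.

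\subsection{Uniqueness of the crystal commutor}

It remains to compare $\sigma^{KT}$ with $\sigma^{HK}$, and for this no computation with $\sigma^{HK}$ is needed.

\begin{Theorem} \label{unique}
Let $\g$ be any symmetrizable Kac--Moody algebra. There is at most one natural system of isomorphisms $\sigma_{B,C}:B\otimes C\to C\otimes B$ on $\Cryst$ which satisfies the cactus relation.
\end{Theorem}

The proof is a short induction using the tensor product rule.

\subsection{Connections to earlier work}

To our knowledge Proposition \ref{formula}, Theorem \ref{unique}, and Theorem \ref{limit} outside finite type are new, but the methods have precedents. Describing tensor product multiplicities by moving lowering operators from one factor to the other goes back to Parthasarathy, Ranga Rao and Varadarajan \cite{PRV}. The triangular form of $R$ is used in \cite[Section 3.3]{T} to identify the braiding on singular vectors. Theorem \ref{unique} is close in spirit to the work of Neshveyev and Tuset \cite{NT}, who control invariant $2$-cocycles through the components of highest weight $\lambda+\mu$ and $\lambda+\mu-\alpha_i$. The auxiliary weight in our induction is modelled on Kashiwara's proof of his embedding theorem \cite[Theorem 2.2.1]{K2}.

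The other results of \cite{T}, namely its coproduct formulas for the $R$-matrix and the unitarized $R$-matrix and its models for $\widehat{\mathfrak{sl}}_n$ crystals, are neither used nor reproved here.

\section{Background and notation} \label{background}

\subsection{Conventions}

Our conventions agree with \cite{T}.

$\bullet$ The simple roots and coroots are $\alpha_i$ and $\alpha_i^\vee$, for $i\in I$. The invariant form is $(\cdot,\cdot)$, and $(\rho,\alpha_i)=(\alpha_i,\alpha_i)/2$ is a positive integer for each $i$.

$\bullet$ $\hgt(\sum n_i\alpha_i)=\sum n_i$. In finite type this is the pairing with $\rho^\vee$.

$\bullet$ $U_q(\g)$ is defined over $\bc(q)$. The element $K_i$ acts on weight $\mu$ by $q^{(\alpha_i,\mu)}$, and
\begin{equation} \label{coproduct}
\Delta E_i=E_i\otimes K_i+1\otimes E_i,\qquad \Delta F_i=F_i\otimes 1+K_i^{-1}\otimes F_i .
\end{equation}

$\bullet$ $U_q^+(\g)$ and $U_q^-(\g)$ are the subalgebras generated by the $E_i$ and by the $F_i$. Kashiwara's involution $*$ is the $\bc(q)$-linear anti-automorphism of $U_q^-(\g)$ which fixes each $F_i$.

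$\bullet$ $\Rep$ is the category of type 1 integrable representations in category $\mathcal{O}$. Every object is a direct sum of irreducibles $V_\lambda$ with $\lambda$ dominant. We fix highest weight vectors $v_\lambda\in V_\lambda$.

$\bullet$ $\Aa\subset\bc(q)$ is the local ring of functions regular at $q=\infty$. Crystal lattices are $\Aa$-lattices, and \emph{residue} means reduction modulo $q^{-1}$.

\subsection{Coboundary categories and the $R$-matrix}

\begin{Definition}
A natural system of isomorphisms $\sigma_{X,Y}:X\otimes Y\to Y\otimes X$ in a monoidal category satisfies the {\bf cactus relation} if, for all $X,Y,Z$,
\begin{equation} \label{cactus}
\sigma_{Y\otimes X,Z}\circ(\sigma_{X,Y}\otimes 1)=\sigma_{X,Z\otimes Y}\circ(1\otimes\sigma_{Y,Z}).
\end{equation}
It is a {\bf coboundary structure} if in addition $\sigma_{Y,X}\circ\sigma_{X,Y}=1$.
\end{Definition}

The standard braiding on $\Rep$ is $\sigma^{br}=\Flip\circ R$ (see \cite[Chapters 4 and 32]{L}). Here
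\[ R=q^{(\wt,\wt)}\Big(1+\sum_{\beta>0}R_\beta\Big), \]
where $q^{(\wt,\wt)}$ multiplies a product $x\otimes y$ of weight vectors by $q^{(\wt x,\wt y)}$, and $R_\beta\in U_q^+(\g)_\beta\otimes U_q^-(\g)_{-\beta}$. Each $R_\beta$ kills $v_\lambda\otimes y$, so for any weight vector $y$,
\begin{equation} \label{triangular}
\sigma^{br}(v_\lambda\otimes y)=q^{(\lambda,\wt y)}\,y\otimes v_\lambda .
\end{equation}

Let $Q^{1/2}$ be the natural automorphism which acts on $V_\lambda$ by the scalar $q^{(\lambda,\lambda+2\rho)/2}$.

\begin{Definition}
{\bf Drinfeld's commutor} is $\sigma^D_{V,W}=\sigma^{br}_{V,W}\circ(Q^{1/2}_V\otimes Q^{1/2}_W)\circ Q^{-1/2}_{V\otimes W}$.
\end{Definition}

The separate factors require a root of $q$. On $V_\lambda\otimes V_\mu$, however, $\sigma^{br}$ is $q^{(\lambda,\mu)}$ times a map defined over $\bc(q)$, and the rest is $q^{-(\lambda,\mu)}$ times such a map. So $\sigma^D$ is defined over $\bc(q)$.

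\begin{Lemma}[{Drinfeld \cite[Section 3]{D}}] \label{drinfeld}
$\sigma^D$ satisfies the cactus relation.
\end{Lemma}

\begin{proof}
By the hexagon axioms, the two sides of (\ref{cactus}) for $\sigma^{br}$ are the two sides of the braid relation, so they agree. By naturality of $Q^{1/2}$, replacing $\sigma^{br}$ with $\sigma^D$ multiplies each side on the right by $(Q_X^{1/2}\otimes Q_Y^{1/2}\otimes Q_Z^{1/2})\,Q^{-1/2}_{X\otimes Y\otimes Z}$.
\end{proof}

\subsection{Crystals and crystal bases}

Let $(\LL_\lambda,B_\lambda)$ be the crystal basis of $V_\lambda$ generated from $v_\lambda$ by the Kashiwara operators $\tilde F_i$, and let $b_\lambda$ be the residue of $v_\lambda$. Let $(\LL_\infty,B_\infty)$ be the crystal basis of $U_q^-(\g)$. We need the following results of Kashiwara, in which his $q$ is our $q^{-1}$.

\begin{Theorem}[{\cite[Theorems 1--5 and Proposition 5.2.4]{K1}, \cite[Theorem 2.1.1]{K2}}] \label{kashiwara}
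\leavevmode
\begin{enumerate}
\item \label{Ktensor} If $(\LL,B)$ and $(\MM,C)$ are crystal bases of $V$ and $W$, then $(\LL\otimes\MM,B\otimes C)$ is a crystal basis of $V\otimes W$.
\item \label{Ksum} For any crystal basis $(\LL,B)$ of $V$, there is an isomorphism $V\cong\bigoplus_jV_{\nu_j}$ taking $(\LL,B)$ to $(\bigoplus_j\LL_{\nu_j},\bigsqcup_jB_{\nu_j})$.
\item \label{Kproj} The map $u\mapsto uv_\lambda$ sends $\LL_\infty$ onto $\LL_\lambda$. Its residue $\pi_\lambda$ restricts to a bijection from $\{c\in B_\infty:\pi_\lambda(c)\neq0\}$ to $B_\lambda$.
\item \label{Kstar} $*$ preserves $\LL_\infty$, and its residue preserves $B_\infty$.
\end{enumerate}
\end{Theorem}

We use (\ref{Kproj}) to regard $B_\lambda$ as a subset of $B_\infty$.

Let $\Cryst$ be the category of crystals of objects of $\Rep$. Morphisms preserve weights and commute with the crystal operators $e_i$ and $f_i$. Each component of a crystal is isomorphic to some $B_\lambda$ in exactly one way. So a natural system of isomorphisms $\sigma$ is the same thing as a choice of the maps $\sigma_{B_\lambda,B_\mu}$, and each of these is determined by its values on highest weight elements.

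Let $\varepsilon_i(b)$ and $\varphi_i(b)$ be the number of times $e_i$ and $f_i$ can be applied to $b$. The tensor product rule says that $e_i$ acts on the first factor of $b\otimes c$ if $\varphi_i(b)\geq\varepsilon_i(c)$, that $f_i$ does so if $\varphi_i(b)>\varepsilon_i(c)$, and that otherwise they act on the second factor. It follows that
\begin{equation} \label{highest}
b\otimes c\text{ is highest weight}\iff b\text{ is highest weight and }\varepsilon_i(c)\leq\langle\wt b,\alpha_i^\vee\rangle\text{ for all }i.
\end{equation}
In particular there is an embedding $\iota_{\lambda,\gamma}:B_{\lambda+\gamma}\to B_\lambda\otimes B_\gamma$ sending $b_{\lambda+\gamma}$ to $b_\lambda\otimes b_\gamma$.

\subsection{The two crystal commutors} \label{commutors}

\begin{Definition}[\cite{KT1}]
$\sigma^{KT}$ is the natural system of isomorphisms which sends each highest weight element $b_\lambda\otimes c\in B_\lambda\otimes B_\mu$ to $b_\mu\otimes *c$.
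\end{Definition}

For this to make sense, $*c$ must lie in $B_\lambda$ and $b_\mu\otimes *c$ must be highest weight. We do not assume these facts; they come out of the proof of Theorem \ref{limit}.

Now let $\g$ be of finite type, and define $\theta$ by $\alpha_{\theta(i)}=-w_0\alpha_i$. The Sch\"utzenberger involution $\xi$ of a crystal preserves each component, acts on weights by $w_0$, and interchanges $e_i$ with $f_{\theta(i)}$.

\begin{Definition}[\cite{HK}]
$\sigma^{HK}(b\otimes c)=\xi\big(\xi(c)\otimes\xi(b)\big)$.
\end{Definition}

As observed in \cite{HK}, this is a natural system of crystal isomorphisms, because the tensor product rule is unchanged when we reverse the factors and interchange $e_i$ with $f_{\theta(i)}$. It satisfies the cactus relation, because both sides of (\ref{cactus}) send $a\otimes b\otimes c$ to $\xi\big(\xi(c)\otimes\xi(b)\otimes\xi(a)\big)$.

\section{Drinfeld's commutor and Kashiwara's involution}

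In this section we compute $\sigma^D$ on coinvariants, and then pass to the crystal limit.

\subsection{The action of $\sigma^D$ on coinvariants}

\begin{Definition}
For $V\in\Rep$, the space of {\bf coinvariants} is $H(V)=V/\sum_iF_iV$. We write $[x]$ for the class of $x\in V$.
\end{Definition}

In $V_\nu$, the subspace $\sum_iF_iV_\nu$ is the sum of all weight spaces other than the highest. So if $V=\bigoplus_jV_{\nu_j}$ has highest weight vectors $s_j$, then the $[s_j]$ form a basis of $H(V)$. Equivalently, the space of singular vectors of $V$ maps isomorphically onto $H(V)$. Hence a morphism is determined by the map it induces on coinvariants, and $Q^{1/2}$ acts on the $\nu$ weight space of $H(V)$ by $q^{(\nu,\nu+2\rho)/2}$.

The class of $F_i(x\otimes y)$ is zero, so (\ref{coproduct}) gives, for weight vectors $x$ and $y$,
\begin{equation} \label{move}
[F_ix\otimes y]=-q^{-(\alpha_i,\wt x)}\,[x\otimes F_iy].
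\end{equation}
In particular $H(V_\lambda\otimes V_\mu)$ is spanned by the classes $[v_\lambda\otimes uv_\mu]$ with $u\in U_q^-(\g)$.

\begin{Proposition} \label{formula}
If $u\in U_q^-(\g)$ has weight $-\beta$, then in $H(V_\mu\otimes V_\lambda)$ we have
\[ \sigma^D[v_\lambda\otimes uv_\mu]=(-1)^{\hgt\beta}\,[v_\mu\otimes(*u)v_\lambda]. \]
\end{Proposition}

\begin{proof}
By linearity we may take $u=F_{i_1}\cdots F_{i_m}$, so that $m=\hgt\beta$. Set
\[ t=\sum_{r<s}(\alpha_{i_r},\alpha_{i_s})=(\beta,\beta)/2-(\beta,\rho). \]
The class $[v_\lambda\otimes uv_\mu]$ has weight $\nu=\lambda+\mu-\beta$. So $(Q^{1/2}\otimes Q^{1/2})\,Q^{-1/2}_{V_\lambda\otimes V_\mu}$ multiplies it by $q$ to the power
\begin{equation} \label{exp1}
\tfrac12\big((\lambda,\lambda+2\rho)+(\mu,\mu+2\rho)-(\nu,\nu+2\rho)\big)=-(\lambda,\mu)+(\lambda+\mu,\beta)-t.
\end{equation}
Next, by (\ref{triangular}),
\begin{equation} \label{exp2}
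\sigma^{br}[v_\lambda\otimes uv_\mu]=q^{(\lambda,\mu)-(\lambda,\beta)}\,[uv_\mu\otimes v_\lambda].
\end{equation}
Finally, use (\ref{move}) to move $F_{i_1},\ldots,F_{i_m}$ in turn to the second factor. This reverses their order, and the $r^{th}$ move contributes $-q^{-(\alpha_{i_r},\,\mu-\sum_{s>r}\alpha_{i_s})}$. Thus
\begin{equation} \label{exp3}
[uv_\mu\otimes v_\lambda]=(-1)^m q^{\,t-(\mu,\beta)}\,[v_\mu\otimes(*u)v_\lambda].
\end{equation}
The exponents of $q$ in (\ref{exp1}), (\ref{exp2}) and (\ref{exp3}) add up to zero.
\end{proof}

Since $*$ is an involution, Proposition \ref{formula} also shows that $\sigma^D_{W,V}\circ\sigma^D_{V,W}=1$.

\subsection{The action of $\sigma^D$ on crystal bases}

Let $(\LL,B)$ be a crystal basis of $V$. Decompose it as in Theorem \ref{kashiwara}(\ref{Ksum}), with highest weight vectors $s_j$. The image of $\LL$ in $H(V)$ is then $H(\LL)=\bigoplus_j\Aa[s_j]$. The residues of the $s_j$ are the highest weight elements of $B$. The induced map
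\[ p:\LL/q^{-1}\LL\to H(\LL)/q^{-1}H(\LL) \]
sends these elements to a basis, and kills every other element of $B$. All of this is clear for $V=V_\nu$, and is compatible with direct sums.

\begin{proof}[Proof of Theorem \ref{limit}]
By Theorem \ref{kashiwara}(\ref{Ksum}) and naturality, we may assume the two crystal bases are $(\LL_\lambda,B_\lambda)$ and $(\LL_\mu,B_\mu)$. Write $\mathcal{N}=\LL_\lambda\otimes\LL_\mu$ and $\mathcal{N}'=\LL_\mu\otimes\LL_\lambda$. By Theorem \ref{kashiwara}(\ref{Ktensor}) the discussion above applies to both. Let $s_j\in\mathcal{N}$ and $s'_k\in\mathcal{N}'$ be the highest weight vectors it provides.

(i) For each highest weight element $b_\lambda\otimes c$ of $B_\lambda\otimes B_\mu$, choose a weight vector $u_c\in\LL_\infty$ with residue $c$. Let $-\beta$ be its weight. By Theorem \ref{kashiwara}(\ref{Kproj}), the vector $v_\lambda\otimes u_cv_\mu$ lies in $\mathcal{N}$ and has residue $b_\lambda\otimes c$. So the classes $[v_\lambda\otimes u_cv_\mu]$ reduce to a basis of $H(\mathcal{N})/q^{-1}H(\mathcal{N})$. By Nakayama's lemma, applied in each weight, they span $H(\mathcal{N})$ over $\Aa$. By Proposition \ref{formula},
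\begin{equation} \label{onlattice}
\sigma^D[v_\lambda\otimes u_cv_\mu]=(-1)^{\hgt\beta}\,[v_\mu\otimes(*u_c)v_\lambda].
\end{equation}
The right side lies in $H(\mathcal{N}')$, by Theorem \ref{kashiwara}(\ref{Kproj}) and (\ref{Kstar}). Hence $\sigma^D(H(\mathcal{N}))\subset H(\mathcal{N}')$.

Each $\sigma^D(s_j)$ is singular and has class in $H(\mathcal{N}')$, so it is an $\Aa$-linear combination of the $s'_k$. The $s_j$ generate $\mathcal{N}$ under the $\tilde F_i$, and the morphism $\sigma^D$ commutes with the $\tilde F_i$. Therefore $\sigma^D(\mathcal{N})\subset\mathcal{N}'$. Interchanging $\lambda$ and $\mu$ gives the same statement for the inverse map, so $\sigma^D(\mathcal{N})=\mathcal{N}'$.

(ii) By (i), the residue $\bar\sigma$ of $\sigma^D$ is a linear isomorphism which commutes with the crystal operators. A highest weight element $b_\lambda\otimes c$ is the residue of some $s_j$. So $\bar\sigma(b_\lambda\otimes c)$ is a non-zero vector in the span of the highest weight elements of $B_\mu\otimes B_\lambda$, and $p$ is injective on this span. Reducing (\ref{onlattice}) modulo $q^{-1}$ gives
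\[ p\big(\bar\sigma(b_\lambda\otimes c)\big)=(-1)^{\hgt\beta}\,p\big(b_\mu\otimes\pi_\lambda(*c)\big). \]
The left side is non-zero. Hence $*c\in B_\lambda$, the element $b_\mu\otimes *c$ is highest weight, and
\[ \bar\sigma(b_\lambda\otimes c)=(-1)^{\hgt\beta}\,b_\mu\otimes *c. \]
By the symmetry between $\lambda$ and $\mu$, the rule $b_\lambda\otimes c\mapsto b_\mu\otimes *c$ is a weight preserving bijection on highest weight elements, so $\sigma^{KT}$ is well defined. Applying the $f_i$ shows that $\bar\sigma=(-1)^{\hgt\beta}\sigma^{KT}$ on the whole component of $b_\lambda\otimes c$. This component has highest weight $\nu=\lambda+\mu-\beta$, so the sign is as claimed.
\end{proof}

\begin{Corollary}[Savage] \label{savage}
For any symmetrizable Kac--Moody algebra $\g$, the system $\sigma^{KT}$ is a coboundary structure on $\Cryst$.
\end{Corollary}

\begin{proof}
Both coboundary axioms hold for $\sigma^D$. By Theorem \ref{limit}, every map appearing in them preserves crystal lattices, and its residue sends each crystal element to plus or minus its image under the corresponding map built from $\sigma^{KT}$. Two elements of a basis which agree up to sign are equal, so the axioms hold for $\sigma^{KT}$.
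\end{proof}

\section{Uniqueness of the crystal commutor}

Throughout this section, $\sigma$ is any natural system of isomorphisms on $\Cryst$ satisfying the cactus relation. Some values of $\sigma$ are forced by weights alone, and we show that the cactus relation determines the rest from these.

\begin{Lemma} \label{forced}
Let $b\in B$ and $d\in C$ be highest weight elements, and let $k\geq0$. If $b\otimes f_i^kd$ is a highest weight element of $B\otimes C$, then $\sigma(b\otimes f_i^kd)=d\otimes f_i^kb$.
\end{Lemma}

\begin{proof}
By naturality we may assume that $B$ and $C$ are connected. The image is highest weight, so by (\ref{highest}) it is $d\otimes b'$ for some $b'\in B$ of weight $\wt b-k\alpha_i$. Since $B$ is generated from $b$ by the $f_j$, the only possibility is $b'=f_i^kb$.
\end{proof}

\begin{Lemma} \label{split}
For all dominant weights $\lambda,\gamma,\mu$ and all $c\in B_\mu$,
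\[ (1\otimes\iota_{\gamma,\lambda})\,\sigma(b_{\lambda+\gamma}\otimes c)=\sigma_{B_\lambda,\,B_\mu\otimes B_\gamma}\big(b_\lambda\otimes\sigma(b_\gamma\otimes c)\big). \]
\end{Lemma}

\begin{proof}
Evaluate (\ref{cactus}) on $b_\lambda\otimes b_\gamma\otimes c$. The right sides agree. For the left sides, Lemma \ref{forced} with $k=0$ gives $\sigma(b_\lambda\otimes b_\gamma)=\iota_{\gamma,\lambda}(b_{\lambda+\gamma})$, and naturality gives $\sigma\circ(\iota_{\gamma,\lambda}\otimes1)=(1\otimes\iota_{\gamma,\lambda})\circ\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
We show that, for each highest weight element $b_\lambda\otimes c\in B_\lambda\otimes B_\mu$, the value $\sigma(b_\lambda\otimes c)$ does not depend on $\sigma$. We use induction on $\hgt(\mu-\wt c)$, treating all $\lambda$ at once. The case $c=b_\mu$ is Lemma \ref{forced}.

Suppose $c\neq b_\mu$. Choose $i$ with $k:=\varepsilon_i(c)>0$, and let $c_0=e_i^kc$. Let $\gamma$ be a dominant weight with $\langle\gamma,\alpha_j^\vee\rangle=\varepsilon_j(c_0)$ for all $j$. By (\ref{highest}), $b_\gamma\otimes c_0$ is highest weight. Hence so is
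\[ d:=\sigma(b_\gamma\otimes c_0), \]
and by induction $d$ does not depend on $\sigma$.

Since $\varphi_i(b_\gamma)=\varepsilon_i(c_0)=0$, the tensor product rule gives $b_\gamma\otimes c=f_i^k(b_\gamma\otimes c_0)$. Therefore $\sigma(b_\gamma\otimes c)=f_i^kd$. By (\ref{highest}), $b_{\lambda+\gamma}\otimes c$ is highest weight. So is its image $b_\lambda\otimes f_i^kd$ under the embedding $(1\otimes\sigma)\circ(\iota_{\lambda,\gamma}\otimes1)$. Lemmas \ref{split} and \ref{forced} now give
\begin{equation} \label{recursion}
(1\otimes\iota_{\gamma,\lambda})\,\sigma(b_{\lambda+\gamma}\otimes c)=d\otimes f_i^kb_\lambda .
\end{equation}
Next apply Lemma \ref{split} with $\lambda$ and $\gamma$ interchanged. The element $\sigma(b_\lambda\otimes c)$ is highest weight, so Lemma \ref{forced} with $k=0$ gives
\begin{equation} \label{stable}
(1\otimes\iota_{\lambda,\gamma})\,\sigma(b_{\lambda+\gamma}\otimes c)=\sigma(b_\lambda\otimes c)\otimes b_\gamma .
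\end{equation}
Since $\iota_{\gamma,\lambda}$ is injective, (\ref{recursion}) shows that $\sigma(b_{\lambda+\gamma}\otimes c)$ does not depend on $\sigma$. By (\ref{stable}), neither does $\sigma(b_\lambda\otimes c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Both $\sigma^{HK}$ and $\sigma^{KT}$ satisfy the cactus relation, by Section \ref{commutors} and Corollary \ref{savage}. By Theorem \ref{unique} they are equal, which is (iii). Parts (i) and (ii) then follow from Theorem \ref{limit}.
\end{proof}

\begin{Comment}
For $\sigma=\sigma^{KT}$, Equation (\ref{recursion}) reads
\[ \iota_{\gamma,\lambda}(*c)=*(e_i^kc)\otimes f_i^kb_\lambda,\qquad k=\varepsilon_i(c). \]
This is the formula for Kashiwara's embedding \cite[Theorem 2.2.1]{K2}, written for highest weight crystals. So that formula is the cactus relation evaluated on the element $b_\lambda\otimes b_\gamma\otimes c$. This answers \cite[Question 1]{KT1}, also posed in \cite[Section 3.4]{T}, which asks whether the two are related.
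\end{Comment}

\section{Future directions}

Our comparison with the Sch\"utzenberger involution takes place entirely on crystals. In \cite{KT2} it is made already on representations, using the formula of \cite{KR,LS}.

\begin{Question}
Can the argument for Theorem \ref{unique}, carried out on coinvariants before passing to the limit, give a comparably short proof of that formula?
\end{Question}

\end{document}
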